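\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{rw}{Related Work}

\newcommand\op{\operatorname{op}}
\newcommand\im{\operatorname{im}}
\newcommand\id{\operatorname{id}}
\newcommand\colim{\operatorname{colim}}
\newcommand\Set{\mathbf{Set}}
\newcommand\Ab{\mathbf{Ab}}
\newcommand\ck{\mathcal K}
\newcommand\cp{\mathcal P}


\begin{document}

\title{When is a free colimit completion a topos?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ad\'amek and Rosick\'y proved, for categories $\ck$ with copowers and finite intersections, that the free colimit completion $\cp\ck$ is a topos iff $\ck$ is essentially small. We give a short proof which needs neither hypothesis, and thereby settle their open problem. The same argument applies to weak subobject classifiers in $\cp\ck$ and to generic proofs in the free coproduct completion. We also show that, contrary to a claim of their paper, $\cp\ck$ can fail to be locally cartesian closed for $\ck$ complete and additive.
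\end{abstract}

\maketitle

\section{Introduction}
Adjoining small colimits freely to a locally small category $\ck$ produces the category $\cp\ck$ of small presheaves. When $\ck$ is small, this is a topos. The main result of Ad\'amek and Rosick\'y on the converse is the following \cite[Theorem 4.3]{AR}:
\begin{quote}
if $\ck$ has copowers and finite intersections, and $\cp\ck$ is a topos, then $\ck$ is essentially small.
\end{quote}
They ask whether this remains true for arbitrary $\ck$ \cite[Open problem 4.5]{AR}.

Their proof treats preordered classes separately. In the remaining case it takes a copower $K$ indexed by a sufficiently large cardinal, builds a presheaf as a wide pushout over the intersection of the copower injections, and checks in three cases that this presheaf embeds into $\ck(-,K)$. A pigeonhole argument then shows that the embedding cannot be classified.

We prove the theorem for \emph{every} locally small category, with no case distinction, cardinal estimate or construction inside $\ck$. The idea is to apply the subobject classifier $\Omega$ to itself:
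\begin{enumerate}
\item[(a)] since $\Omega$ has only a set of endomorphisms, a set of objects $A_i$ suffices to produce all images of hom-functors in $\Omega$;
\item[(b)] for any object $K$, the sieve generated by the morphisms $A_i\to K$ then has a characteristic morphism which is constantly true, so $K$ is a retract of some $A_i$.
\end{enumerate}
This is carried out in Theorem \ref{main}. Besides the description of $\cp\ck$ by small presheaves, recalled in Section 2, the proof uses only the Yoneda Lemma.

The other principal claim of \cite{AR} about $\cp\ck$ concerns local cartesian closedness (Theorem 3.19 and Corollary 3.20 there). We offer no new proof of that claim, because it is false as stated: Section 4 presents a counterexample. That section is not needed for Theorem \ref{main}.

\begin{rw}
The closest earlier work is \cite{AR}, and we know of no other proof of its Theorem 4.3. From it we keep the general plan of testing $\Omega$ on a sieve generated by a set of morphisms. Menni \cite{M} characterized the exact completions that are toposes by means of generic proofs, and he showed that $\Set^{\to}$ has no generic proof. This covers the case $\ck=\Set$.

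Step (b) exploits the projectivity of hom-functors. Connections between projectivity and generating families in a topos are studied by Kenney \cite{Ken}, for the question whether the subobjects of $1$ generate. The passage from retracts to idempotents at the end of our proof is the usual reason why the Cauchy completion of a small category is essentially small.

The category used in Section 4 is a version of Freyd's abelian category with a proper class of extensions \cite{F}; see also Casacuberta and Neeman \cite{CN}.
\end{rw}

\section{The Free Colimit Completion}
Throughout, $\ck$ is a locally small category. It is \emph{essentially small} if a set of objects represents all objects up to isomorphism. A \emph{topos} is a finitely complete, cartesian closed category with a subobject classifier.

We write $YA=\ck(-,A)$. A presheaf on $\ck$ is \emph{small} if it is a small colimit of presheaves $YA$. The small presheaves are closed under small colimits in $[\ck^{\op},\Set]$, and the full subcategory
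$$
\cp\ck
$$
that they form is the free completion of $\ck$ under small colimits, see \cite[Section 5.7]{Kel}. The coproducts of presheaves $YA$ form the free coproduct completion $\Sigma\ck$, a full subcategory of $\cp\ck$.

For a natural transformation $f\colon F\to H$ and a subfunctor $U\subseteq H$, the image $\im f\subseteq H$ and the preimage $f^{-1}(U)\subseteq F$ are always understood objectwise.

\begin{remark}\label{basic}
The following facts are standard.

(a) $\cp\ck$ is locally small. Indeed, if $F=\colim_d YA_d$, then $\cp\ck(F,H)\cong\lim_d HA_d$ is a set.

(b) All limits that exist in $\cp\ck$ are computed objectwise, since evaluation at $A$ is the hom-functor of the object $YA$. The same holds in $\Sigma\ck$.

(c) If $\cp\ck$ has pullbacks, then $\im f$ is small for every morphism $f$ of $\cp\ck$. Indeed, by (b) the objectwise kernel pair of $f$ lies in $\cp\ck$, and $\im f$ is its coequalizer.
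\end{remark}

\section{$\cp\ck$ is a topos only if $\ck$ is essentially small}

\begin{theorem}\label{main}
For every locally small category $\ck$, the completion $\cp\ck$ is a topos iff $\ck$ is essentially small.
\end{theorem}

\begin{proof}
If $\ck$ is essentially small, then $\cp\ck$ is the presheaf topos $[\ck^{\op},\Set]$.

Conversely, let $\cp\ck$ be a topos, and let $T\subseteq\Omega$ be the image of its subobject classifier $1\to\Omega$. Images are subobjects in $\cp\ck$ and pullbacks are objectwise (Remark \ref{basic}). Therefore
\begin{equation}\tag{$*$}\label{star}
\text{for every $f\colon F\to H$ there is $\chi\colon H\to\Omega$ with $\im f=\chi^{-1}(T)$.}
\end{equation}

(1) Apply \eqref{star} with $H=\Omega$. Since $\cp\ck(\Omega,\Omega)$ is a set, the morphisms $YA\to\Omega$, for $A$ ranging over all of $\ck$, have only a set of distinct images. Choose a set of morphisms
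$$
a_i\colon YA_i\to\Omega\qquad(i\in I)
$$
which realizes all of these images.

(2) Every object $K$ of $\ck$ is a retract of some $A_i$. Indeed, let $S\subseteq YK$ consist of all morphisms into $K$ that factorize through some $A_i$. This is the image of the canonical morphism
$$
\coprod_{i\in I}\ \coprod_{g\colon A_i\to K}YA_i\longrightarrow YK,
$$
so \eqref{star} yields $\chi\colon YK\to\Omega$ with $S=\chi^{-1}(T)$. By (1) we have $\im\chi=\im a_i$ for some $i$. Hence $a_i(\id_{A_i})=\chi(g)$ for some $g\colon A_i\to K$, which by the Yoneda Lemma means $a_i=\chi\cdot Yg$. Since $Yg$ takes values in $S$, we get
$$
\im\chi=\im a_i=\im(\chi\cdot Yg)\subseteq T.
$$
Thus $S=YK$. In particular, $\id_K$ factorizes through one of the objects $A_i$.

(3) A retract $K$ of $A_i$, given by $s\colon K\to A_i$ and $r\colon A_i\to K$ with $rs=\id_K$, is determined up to isomorphism by the idempotent $sr$, because $s$ is an equalizer of $sr$ and $\id_{A_i}$. The objects $A_i$ $(i\in I)$ have only a set of endomorphisms, so $\ck$ is essentially small.
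\end{proof}

\begin{remark}\label{used}
Steps (1)--(3) work for any small presheaf $\Omega$ and any subfunctor $T\subseteq\Omega$ satisfying \eqref{star}. Moreover, they use \eqref{star} only for morphisms $YA\to\Omega$ and for morphisms of $\Sigma\ck$. This gives two further results.
\end{remark}

In the first one no limits are assumed to exist, and characteristic morphisms need not be unique.

\begin{corollary}\label{weak}
Suppose that $\cp\ck$ contains a morphism $t$ such that every split monomorphism of $\cp\ck$ is a pullback of $t$. Then $\ck$ is essentially small. In particular, this holds whenever $\cp\ck$ has a subobject classifier.
\end{corollary}

\begin{proof}
Let $\Omega$ be the codomain of $t$ and put $T=\im t$. We verify \eqref{star}. Given $f\colon F\to H$ in $\cp\ck$, form its cokernel pair $u,v\colon H\to Q$. This is computed objectwise, so $\im f=v^{-1}(\im u)$. The morphism $u$ is split by the codiagonal, hence it is a pullback of $t$ along some $\psi\colon Q\to\Omega$. By Remark \ref{basic}(b) we have $\im u=\psi^{-1}(T)$, and therefore $\im f=(\psi v)^{-1}(T)$.
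\end{proof}

Following Menni \cite{M}, call a morphism $\theta$ of a category a \emph{generic proof} if for each morphism $f\colon F\to H$ there is a pullback $f'\colon F'\to H$ of $\theta$ such that $f$ and $f'$ factorize through each other. The next statement is \cite[Corollary 4.7]{AR} without the assumptions of completeness, cartesian pre-closedness and copowers.

\begin{corollary}\label{generic}
If $\Sigma\ck$ has a generic proof, then $\ck$ is essentially small.
\end{corollary}

\begin{proof}
Let $\Omega$ be the codomain of a generic proof $\theta$ and put $T=\im\theta$. Given $f$ in $\Sigma\ck$, let $f'$ be as above, a pullback of $\theta$ along $\chi$. Then $\im f=\im f'=\chi^{-1}(T)$ by Remark \ref{basic}(b). So \eqref{star} holds for all morphisms of $\Sigma\ck$. Since $\Omega$ lies in $\Sigma\ck$, these include the morphisms $YA\to\Omega$, and Remark \ref{used} applies.
\end{proof}

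\section{$\cp\ck$ need not be locally cartesian closed}
A category with finite products is \emph{cartesian pre-closed} if all the presheaves $\ck(A\times-,B)$ are small. Every additive category has this property, since there
$$
\ck(A\times-,B)\cong\coprod_{\ck(A,B)}YB.
$$
According to \cite[Theorem 3.19 and Corollary 3.20]{AR}, the completion $\cp\ck$ is locally cartesian closed for all complete, cartesian pre-closed categories $\ck$, and in particular for all complete additive ones. The following example refutes this.

\begin{example}\label{freyd}
Let the objects of $\ck$ be abelian groups equipped with endomorphisms $t_\alpha$, indexed by all ordinals $\alpha$, such that $t_\alpha\neq0$ for only a set of indices. Morphisms are the homomorphisms commuting with every $t_\alpha$. This category is locally small, additive and complete, with limits formed as in $\Ab$. Denote by $Z$ the group $\mathbb Z$ with all $t_\alpha$ zero. We prove that the slice $\cp\ck/YZ$ is not cartesian closed.

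(1) Assume the contrary. Let $W\to YZ$ be the exponential object whose exponent is $Y0\to YZ$ and whose base is the first projection $Y(Z\times Z)\to YZ$. For $p\colon X\to Z$, the product of $Yp$ and $Y0\to YZ$ in the slice has the domain $Y(\ker p)$, since $Y$ preserves pullbacks. Thus the Yoneda Lemma gives
$$
WX\cong\{(p,u)\,;\ p\colon X\to Z,\ u\colon\ker p\to Z\},
$$
where a morphism $h\colon X'\to X$ acts by $(p,u)\mapsto(ph,\,u\cdot h|_{\ker(ph)})$.

(2) As $W$ is small, it is a small colimit of presheaves $YG_d$. Every element of $W$ is then obtained from an element of some $WG_d$ by the action of a morphism into $G_d$. Choose an ordinal $\alpha$ with $t_\alpha=0$ on all $G_d$. Let $E$ be the group $\mathbb Z\oplus\mathbb Z$ with $t_\alpha(m,n)=(0,m)$ and all other operations zero. The morphisms
$$
p_0(m,n)=m\qquad\text{and}\qquad u_0(0,n)=n
$$
form an element $(p_0,u_0)$ of $WE$. Express it as $Wh(p,u)$ with $h\colon E\to G_d$. Then
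$$
h(0,1)=h\,t_\alpha(1,0)=t_\alpha\,h(1,0)=0,
$$
and so $1=u_0(0,1)=u(h(0,1))=0$, a contradiction.
\end{example}

\begin{remark}
The faulty step is \cite[Theorem 3.17]{AR}, where weak simple products are used in place of weak dependent products. For a finitely complete category, the former characterize cartesian closedness of the exact completion, and the latter its local cartesian closedness, see \cite{CR} and \cite{E}. Example \ref{freyd} concerns only the general statements: it says nothing against particular instances such as $\cp\Set$ or $\cp\Ab$.
\end{remark}

\end{document}
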